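\documentclass[12pt]{amsart}
\usepackage[shortlabels]{enumitem}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbf E}

\title[Consecutive runs of sums of two squares without sieves]{An elementary construction of consecutive runs of sums of two squares}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Sums of two squares, Arithmetic progressions, Quadratic residues}

\begin{document}

\begin{abstract}
Kimmel and Kuperberg proved that any three admissible classes modulo $q$ are occupied infinitely often by three consecutive sums of two squares, and that for odd $q$ the same is true of a run of one reduced class followed by a run of another. Both proofs depend on deep analytic results. We give one short proof of both theorems, using nothing deeper than quadratic reciprocity and Dirichlet's theorem. It applies to every modulus and to every pattern of admissible classes which, apart from one entry, takes at most two values.
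\end{abstract}
\maketitle

\section{Introduction}

Every reduced residue class modulo $q$ contains infinitely many primes, by Dirichlet's theorem. It is much harder to prescribe the classes of several primes in a row. Shiu \cite{Shiu} found arbitrarily long strings of consecutive primes in any one reduced class. Banks, Freiberg, and Turnage-Butterbaugh \cite{BFT} recovered this result from the Maynard--Tao sieve, and Maynard \cite{Maynard} showed that such strings begin at a positive proportion of the primes.

Kimmel and Kuperberg \cite{KK} studied the same problem for the set
\[
\E=\{u^2+v^2:u,v\in\Z\}=\{E_1<E_2<\cdots\}.
\]
By the two-squares theorem, a positive integer lies in $\E$ exactly when each prime $p\equiv3\bmod4$ has even exponent in it. In particular, for positive integers $D$ and $n$ with $D\in\E$,
\begin{equation}\label{eq:cancel}
n\in\E\iff Dn\in\E.
\end{equation}
A class modulo $q$ is \emph{admissible} if it contains an element of $\E$. The occurrences of a pattern $\mathbf a=[a_1,\dots,a_r]$ of admissible classes are counted by
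\[
N(x;q,\mathbf a):=\#\{E_n\le x: E_{n+i-1}\equiv a_i\bmod q\text{ for }1\le i\le r\}.
\]
Every such pattern is expected to occur infinitely often. Kimmel and Kuperberg confirmed this for two families of patterns, and we give an elementary proof of both results in a somewhat stronger form.

\begin{theorem}\label{thm:two}
Let $q\ge1$, and let $a$ and $b$ be admissible classes modulo $q$. If every entry of $\mathbf a$ is $a$ or $b$, then $N(x;q,\mathbf a)\to\infty$ as $x\to\infty$.
\end{theorem}

The case in which $q$ is odd, $a$ and $b$ are reduced, and $\mathbf a=[a,\dots,a,b,\dots,b]$ is \cite[Theorem 1]{KK}. There it is deduced from McGrath's second-moment version of the Maynard--Tao sieve \cite{McGrath}.

\begin{theorem}\label{thm:three}
Let $q\ge1$, and let $a$, $b$, and $c$ be admissible classes modulo $q$. If one entry of $\mathbf a$ is $c$ and each of the others is $a$ or $b$, then $N(x;q,\mathbf a)\to\infty$ as $x\to\infty$. In particular, $N(x;q,[a,b,c])\to\infty$.
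\end{theorem}

The last assertion is \cite[Theorem 2]{KK}. The original proof builds on Hooley's theorem \cite{Hooley} that, for fixed $h$ and $k$, the integers $n$, $n+h$, $n+k$ lie in $\E$ together infinitely often. Br\"udern and Dietmann \cite{BD} made these three elements consecutive, and Hooley's theorem now has elementary proofs by Choudhry and Maji \cite{CM} and by Freiberg \cite{Freiberg}. Hooley's theorem does not control the residue of $n$, however. To do so, Kimmel and Kuperberg carry out a case analysis at the primes dividing the modulus, and then apply a theorem of Friedlander and Iwaniec \cite{FI} on sums of two squares among the values of a quadratic polynomial.

We avoid the case analysis and both analytic inputs by not fixing the gaps in advance. We first write down one configuration of sums of two squares in the required classes. We then translate it by multiples of $q$ so that its members remain in $\E$ while the integers between them do not. The translations come from the following statement.

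\begin{proposition}\label{prop:shift}
Let $x_0,k,Q,L$ be positive integers with $x_0^2+k\in\E$. Then there are arbitrarily large integers $X\equiv x_0\bmod Q$ such that, for all integers $1\le j\le L$,
\[
X^2+j\in\E\iff j\text{ is a square or }j=k.
\]
\end{proposition}

By \eqref{eq:cancel}, the proposition also decides which integers $(X^2+j)/D$ lie in $\E$, for any positive $D\in\E$. We choose $D$ so that the squares $j$ for which this quotient is an integer produce the entries $a$ and $b$ in the desired order (Lemma~\ref{lem:roots}). The remaining shift $k$ produces the entry $c$.

Several ingredients are borrowed. Unwanted integers are excluded by making a prime $p\equiv3\bmod4$ divide them exactly once, as in \cite{KK}, where the idea is adapted from \cite{BFT}. A quadratic polynomial that keeps two elements of $\E$ at a fixed distance also appears in \cite{KK}. The identity \eqref{eq:identity} is classical. Special cases occur in \cite{CD} and \cite{CM}, and the latter paper combines one with the trivial shifts $X^2+1$ and $X^2+4$. Finally, Proposition~\ref{prop:shift} is in the spirit of a theorem of Davenport, Lewis, and Schinzel \cite{DLS}, by which an integer polynomial that takes a value in $\E$ on every arithmetic progression is a sum of two squares of polynomials. None of these results is assumed below.

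The runs that we construct are sparse. Our method therefore does not recover the positive density obtained in \cite{KK2} for the patterns of \cite[Theorem 1]{KK} with $q$ squarefree. On the other hand, it gives \emph{every} pattern when all prime factors of $q$ are $1$ modulo $4$; see Remark~\ref{rem:split}.

\section{Patterns in two congruence classes: proof of Theorem \ref{thm:two}}

We start with the initial configuration. The idea is that the square roots of a given square modulo a product of $r$ primes are described by the subset sums of $r$ numbers, and that we are free to choose these numbers. If they are small and of comparable size, then the one-term sums are adjacent.

\begin{lemma}\label{lem:roots}
Let $a$ and $b$ be admissible classes modulo $q$, and let $a_1,\dots,a_r\in\{a,b\}$. Then there are positive integers $D\in\E$, $x_0$, and $n_1<\dots<n_r$ such that
\begin{enumerate}[\upshape(i)]
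\item $n_i\equiv a_i\bmod q$ for $1\le i\le r$;
\item for an integer $n\in[n_1,n_r]$, the number $Dn-x_0^2$ is a square if and only if $n$ is one of the $n_i$;
\item $\sqrt{n_1}>q$, and $\sqrt{n_{i+1}}-\sqrt{n_i}>q$ for $1\le i<r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose Gaussian integers $\alpha\ne\beta$ with $|\alpha|^2\equiv a$ and $|\beta|^2\equiv b\bmod q$. Put $w=\overline{\beta-\alpha}$ and $M=|w|^2\in\E$. Since $w\beta-w\alpha=M$ is real, $w\alpha$ and $w\beta$ have the same imaginary part $g$. Their norms are $M|\alpha|^2$ and $M|\beta|^2$. Taking $h_i$ to be the real part of the appropriate one, we get
\begin{equation}\label{eq:line}
g^2+h_i^2\equiv Ma_i\bmod Mq\qquad(1\le i\le r).
\end{equation}

Let $\varepsilon=1/(5r^2)$. Choose distinct primes $p_1,\dots,p_r\equiv1\bmod 4Mq$, all larger than $(Mq/\varepsilon)^2$, and put
\[
P=p_1\cdots p_r,\qquad D=MP\in\E.
\]
As $\varepsilon p_i>Mq$, there is an integer $c_i\equiv h_i\bmod Mq$ for which $\theta_i:=c_i/p_i$ satisfies $(2r+2i)\varepsilon\le\theta_i<(2r+2i+1)\varepsilon$. Then
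\begin{equation}\label{eq:theta}
\theta_1>0,\qquad\theta_{i+1}-\theta_i>\varepsilon,\qquad\theta_r<2\theta_1,\qquad\theta_1+\dots+\theta_r<1.
\end{equation}
The integer $\theta_iP$ is congruent to $h_i$ modulo $Mq$, and is divisible by $p_l$ for every $l\ne i$.

Since $-1$ is a square modulo each $p_i$, the Chinese Remainder Theorem gives positive integers $y_0$ and then $x_0$ with
\begin{align*}
y_0&\equiv0\bmod Mq, & 2y_0&\equiv-\theta_iP\bmod p_i\quad(1\le i\le r),\\
x_0&\equiv g\bmod Mq, & x_0^2&\equiv-y_0^2\bmod P.
\end{align*}
For $1\le i\le r$, define
\[
y_i=y_0+\theta_iP,\qquad n_i=\frac{x_0^2+y_i^2}{D}.
\]

We have $y_i\equiv-y_0\bmod p_i$, and $y_i\equiv y_0\bmod p_l$ for $l\ne i$. Hence $P$ divides $x_0^2+y_i^2$. Modulo $Mq$ we have $x_0^2+y_i^2\equiv g^2+h_i^2\equiv Da_i$, by \eqref{eq:line} and because $P\equiv1$. So $x_0^2+y_i^2\equiv Da_i\bmod Dq$. Thus $n_i$ is an integer and (i) holds.

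For (ii), note first that $Dn_i-x_0^2=y_i^2$. Conversely, suppose that $Dn-x_0^2=y^2$ with $y\ge0$ and $n_1\le n\le n_r$. Then $y_1\le y\le y_r$, and $y\equiv\pm y_0$ modulo each $p_i$. If $I$ is the set of $i$ with $y\equiv-y_0\bmod p_i$, then
\[
y\equiv y_0+\sum_{i\in I}\theta_iP\bmod P.
\]
Thus $(y-y_0)/P$ and $\sum_{i\in I}\theta_i$ differ by an integer. Both lie in $[0,1)$ by \eqref{eq:theta}, so they are equal. Their common value lies in $[\theta_1,\theta_r]\subset(0,2\theta_1)$, which forces $I$ to have exactly one element $i$. Then $y=y_i$ and $n=n_i$.

Finally, we may keep $x_0$ fixed and let $y_0\to\infty$ in its class modulo $Dq$. Then $\sqrt{n_i}=y_i/\sqrt D+o(1)$, while $(y_{i+1}-y_i)/\sqrt D>\varepsilon\sqrt{P/M}>q$. So (iii) holds once $y_0$ is large.
\end{proof}

Next we translate the configuration, together with one more sum of two squares. This uses Proposition~\ref{prop:shift}, which is proved independently in Section~\ref{sec:prop}.

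\begin{lemma}\label{lem:translate}
Let $n_1,\dots,n_r$ be as in Lemma~\ref{lem:roots}, and let $m\in\E\cap[n_1,n_r]$. Then there are arbitrarily large multiples $T$ of $q$ such that
\[
\E\cap[n_1+T,\,n_r+T]=\{n_1+T,\dots,n_r+T\}\cup\{m+T\}.
\]
\end{lemma}

\begin{proof}
Put $k=Dm-x_0^2$, so that $k\ge y_1^2>0$ and $x_0^2+k=Dm\in\E$. Take $X\ge x_0$ from Proposition~\ref{prop:shift} with $Q=Dq$ and $L=y_r^2$. Then $T=(X^2-x_0^2)/D$ is a multiple of $q$, and can be made arbitrarily large. For an integer $n\in[n_1,n_r]$ we have
\[
D(n+T)=X^2+j,\qquad\text{where } j=Dn-x_0^2\in[1,L].
\]
By \eqref{eq:cancel} and the choice of $X$, the integer $n+T$ lies in $\E$ exactly when $j$ is a square or $j=k$. By Lemma~\ref{lem:roots}(ii), this means that $n$ is one of the $n_i$ or $n=m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Apply Lemma~\ref{lem:roots} to $\mathbf a$, and Lemma~\ref{lem:translate} with $m=n_1$, which lies in $\E$ by \eqref{eq:cancel}. For infinitely many $T$, the integers $n_1+T,\dots,n_r+T$ are consecutive elements of $\E$, and they lie in the classes $a_1,\dots,a_r$.
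\end{proof}

\section{A third congruence class: proof of Theorem \ref{thm:three}}

We first finish the deduction of Theorem~\ref{thm:three} from Proposition~\ref{prop:shift}, and afterwards prove the proposition.

\subsection{Notation}
We write $p\,\|\,n$ when $p\mid n$ and $p^2\nmid n$. For an integer $\Delta\ne0$ and positive $n$ coprime to $2\Delta$, let $\chi_\Delta(n)$ be the Jacobi symbol $\left(\frac{\Delta}{n}\right)$. We use quadratic reciprocity in the following standard form: $\chi_\Delta$ is a Dirichlet character modulo $4|\Delta|$, and it is nonprincipal unless $\Delta$ is a square.

\subsection{Proof of Theorem \ref{thm:three}}
Only the choice of $m$ in Lemma~\ref{lem:translate} changes.

\begin{proof}
It suffices to treat the longer pattern obtained by attaching an $a$ to each end of $\mathbf a$. So we may assume that
\[
\mathbf a=[a_1,\dots,a_l,c,a_{l+1},\dots,a_r],
\]
where $1\le l<r$ and each $a_i$ is $a$ or $b$. Apply Lemma~\ref{lem:roots} to $a_1,\dots,a_r$.

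Choose a Gaussian integer $\gamma$ with $|\gamma|^2\equiv c\bmod q$ whose real and imaginary parts lie in $[-q/2,q/2]$. The sequence $|\gamma+tq|$, for $t=0,1,2,\dots$, starts below $q$, tends to infinity, and changes by at most $q$ at each step. By Lemma~\ref{lem:roots}(iii), one of its terms lies strictly between $\sqrt{n_l}$ and $\sqrt{n_{l+1}}$. The square $m$ of that term satisfies
\[
m\in\E,\qquad m\equiv c\bmod q,\qquad n_l<m<n_{l+1}.
\]
Lemma~\ref{lem:translate} now gives infinitely many occurrences of $\mathbf a$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:shift}}\label{sec:prop}
The following standard fact supplies the primes that exclude the unwanted shifts.

\begin{lemma}\label{lem:primes}
If $A$ and $B$ are positive integers and neither is a square, then there are infinitely many primes modulo which $-1$, $A$, and $B$ are all quadratic nonresidues.
\end{lemma}

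\begin{proof}
Expand $(1-\chi_{-1})(1-\chi_A)(1-\chi_B)$ and sum over the reduced classes modulo $4AB$. The characters that carry a minus sign are $\chi_{-1}$, $\chi_A$, $\chi_B$, and $\chi_{-AB}$. They are nonprincipal, so they contribute $0$. Each other term contributes $0$ or $\phi(4AB)$, and the constant term contributes $\phi(4AB)$. The sum is therefore positive, so $\chi_{-1}=\chi_A=\chi_B=-1$ on some reduced class. By Dirichlet's theorem, this class contains infinitely many primes.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:shift}]
Write $x_0^2+k=u^2+v^2$ with $u\ge0$. Put $d=x_0+u$ and $e=d^2-k$, and define
\[
X(s)=x_0+2vs+2ds^2,\qquad V(s)=v+2ds.
\]
Since $2dx_0=v^2+e$, we have
\begin{equation}\label{eq:identity}
2dX(s)=V(s)^2+e,\qquad\text{that is,}\qquad X(s)^2+k=(X(s)-d)^2+V(s)^2.
\end{equation}
So for every multiple $s$ of $Q$, we have $X(s)\equiv x_0\bmod Q$, and $X(s)^2+j\in\E$ whenever $j$ is a square or $j=k$. It remains to exclude the set $J$ of nonsquares $j\ne k$ in $[1,L]$.

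Replacing $x_0$ by $X(s)$, for a large multiple $s$ of $Q$, affects neither the hypothesis nor the conclusion of the proposition. We may therefore assume from the outset that $x_0$, and with it $d\ge x_0$, is large in terms of $k$ and $L$. Then for each $j\in J$ the positive integer
\[
B_j:=e^2+4d^2j=(e+2j)^2-4j(j-k)
\]
is not a square, because it differs from a large square by a fixed nonzero amount. By Lemma~\ref{lem:primes} there are distinct primes $\ell_j\nmid2dQ$, for $j\in J$, such that $-1$, $j$, and $B_j$ are nonresidues modulo $\ell_j$. In particular, $\ell_j\equiv3\bmod4$.

Fix $j\in J$, and write $\ell=\ell_j$ and $f(s)=X(s)^2+j$. As $-1$ and $j$ are nonresidues, there is a $\xi\not\equiv0$ with $\xi^2\equiv-j\bmod\ell$. The product
\[
(2d\xi-e)(-2d\xi-e)\equiv B_j\bmod\ell
\]
is a nonresidue, so one of its two factors is a nonzero square. After changing the sign of $\xi$ if necessary, we have $2d\xi-e\equiv\eta^2\bmod\ell$ with $\eta\not\equiv0$. Choose $s_0$ with $V(s_0)\equiv\eta\bmod\ell$. Then $X(s_0)\equiv\xi\bmod\ell$ by \eqref{eq:identity}, and hence
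\[
f(s_0)\equiv0,\qquad f'(s_0)=4X(s_0)V(s_0)\equiv4\xi\eta\not\equiv0\pmod\ell.
\]
Since $f(s_0+\ell)\equiv f(s_0)+\ell f'(s_0)\bmod\ell^2$, some $s_j\in\{s_0,s_0+\ell\}$ satisfies $\ell\,\|\,f(s_j)$.

By the Chinese Remainder Theorem, there are arbitrarily large $s$ with $Q\mid s$ and $s\equiv s_j\bmod\ell_j^2$ for all $j\in J$. For these $s$ and all $j\in J$ we have $\ell_j\,\|\,X(s)^2+j$, so that $X(s)^2+j\notin\E$. The integers $X=X(s)$ have the required properties.
\end{proof}

\begin{remark}\label{rem:split}
In Section~2, the assumption that the $a_i$ take only two values served only to solve \eqref{eq:line} with a positive $M\in\E$. Suppose that every prime factor of $q$ is $1$ modulo $4$. Then \eqref{eq:line} can be solved for arbitrary $a_1,\dots,a_r$ with $M=q$ and $g=1$, because $qa_i-1$ is a nonzero square modulo each prime dividing $q$, and hence a square modulo $q^2$. For such $q$, therefore, every pattern of every length occurs infinitely often. This includes the prime moduli for which David, Devin, Nam, and Schlitt \cite{DDNS} conjectured asymptotic formulas.
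\end{remark}

\end{document}
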